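\documentclass[preprint,prd]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\begin{document}

\title{$\theta$-exact Feynman rules for quadrilinear gauge boson couplings in the noncommutative standard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Feynman rules for all quadrilinear gauge boson couplings of the minimal and non-minimal noncommutative standard model, off shell and to all orders in $\theta$, for the standard Seiberg-Witten map. One closed formula with two elementary form factors contains every coupling, including the Higgs-induced ones. It gives four-neutral-boson and two-gluon electroweak couplings that are absent at first order, and its $\mathcal O(\theta)$ limit corrects the published rules. We show that first-order rules cannot determine the leading effect in unpolarized or longitudinal electroweak boson scattering. For $W^+_LW^-_L\to Z_LZ_L$ with space-space noncommutativity we obtain the leading high-energy deviation from the standard model to all orders in $\theta$. It is a bounded azimuthal modulation suppressed by $M_Z^2/s$.
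\end{abstract}
\maketitle

\section{Introduction}

Gauge theories on a spacetime with $[x^\mu,x^\nu]=i\theta^{\mu\nu}$ describe open strings in a background $B$-field, and the Seiberg-Witten map expresses them in ordinary fields~\cite{SW}. The extension of this map to arbitrary gauge groups~\cite{Jurco} led to the noncommutative standard model (NCSM), which has no additional particles~\cite{Calmet,Behr}.

The boson vertices of this model are known mostly at first order in $\theta$. The trilinear ones were given by Meli\'c et al.~\cite{Melic1,Melic2}, the Higgs couplings by Batebi et al.~\cite{Batebi}, and the four-$W$ vertex by Conley and Hewett~\cite{CH}. Sajadi and Boroun~\cite{SB} listed $\mathcal O(\theta)$ rules for the electroweak quadrilinear gauge boson couplings (QGC's) and applied them to $W^+W^-\to ZZ$. At second order, the action was studied by M\"oller~\cite{Moller}, and the neutral current rules by Alboteanu, Ohl and R\"uckl~\cite{AOR}.

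Several results are exact in $\theta$. They include the maps to third order in the gauge field~\cite{Martin,MN}, the neutral trilinear couplings~\cite{Horvat}, the four-photon vertex of the U(1) theory~\cite{HTY,LTY}, and the SU($N$) vertices needed for the one-loop propagator~\cite{MTY}. To our knowledge, the QGC's of the NCSM have not been given beyond first order. This matters because, as shown below, unpolarized and longitudinal electroweak boson scattering rates have no $\mathcal O(\theta)$ term.

Here we obtain all QGC's to all orders in $\theta$. The main result is Eq.~\eqref{main}. We differentiate the action with respect to $\theta$, instead of substituting the maps into it. The covariance of this derivative is known~\cite{BBG,MN}, and it has been used to generate $\theta$-expansions in gravity~\cite{ACD}. We integrate it exactly, and find that the lengthy third-order maps are never needed.

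Section~\ref{model} derives the flow of the bosonic action. Section~\ref{rules} gives the rules, their Ward identities and their first-order limits. Section~\ref{pheno} treats $W^+W^-\to ZZ$ and light-by-light scattering, and Sec.~\ref{concl} concludes. Two appendices contain the calculation of the $W^+W^-\to ZZ$ amplitude and a check of it.

\section{Seiberg-Witten flow of the noncommutative standard model}\label{model}

We follow the conventions of Ref.~\cite{Melic1}:
\[
V_\mu=g'\mathcal A_\mu Y+gB^a_\mu T^a+g_sG^b_\mu t^b,\quad D_\mu=\partial_\mu-iV_\mu,\quad F_{\mu\nu}=i[D_\mu,D_\nu].
\]
Second-rank Lorentz tensors are multiplied as matrices, with trace $\tr$. We write $a\theta b=a_\mu\theta^{\mu\nu}b_\nu$ and $(a\wedge b)_{\mu\nu}=a_\mu b_\nu-a_\nu b_\mu$.

Replace $\theta$ by $\tau\theta$, with $0\le\tau\le1$, and denote $d/d\tau$ by a dot. In this section all fields are noncommutative and all products are Moyal products with parameter $\tau\theta$, so we omit hats and stars. The derivative of a product $fg$ then has the extra term $\frac i2\theta^{\rho\sigma}\partial_\rho f\,\partial_\sigma g$. The standard Seiberg-Witten map is the solution of~\cite{SW,Martin,MN}
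\begin{align}
\dot V_\mu&=-\tfrac14\theta^{\rho\sigma}\{V_\rho,\partial_\sigma V_\mu+F_{\sigma\mu}\},\label{flowV}\\
\dot\Phi&=\mathcal K\Phi,\qquad \mathcal K=\theta^{\rho\sigma}\big(-\tfrac12V_\rho\partial_\sigma+\tfrac i4V_\rho V_\sigma\big),\label{flowPhi}
\end{align}
which reduces to the ordinary fields at $\tau=0$. Its first-order term is the map used in Refs.~\cite{Melic1,SB}. Other maps give the same amplitudes at first order, but can differ at higher orders~\cite{AOR}. All our results refer to the standard map.

\subsection{Gauge sector}

The gauge action is
\begin{equation}
S_g=-\tfrac12\int d^4x\,\langle F_{\mu\nu}F^{\mu\nu}\rangle,\qquad \langle X\rangle=\sum_Rc_R\Tr_RX .
\end{equation}
The weights $c_R$ of the representations obey $\langle Y^2\rangle=1/2g'^2$, $\langle T_3^2\rangle=1/2g^2$ and $\langle t^at^b\rangle=\delta^{ab}/2g_s^2$. Equation~\eqref{flowV} implies~\cite{SW}
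\begin{equation}\label{flowF}
\dot F_{\mu\nu}=\tfrac12\theta^{\rho\sigma}\{F_{\mu\rho},F_{\nu\sigma}\}-\tfrac14\theta^{\rho\sigma}\{V_\rho,(\partial_\sigma+D_\sigma)F_{\mu\nu}\}.
\end{equation}
Insert this in $\dot S_g=-\int\langle F^{\mu\nu}\dot F_{\mu\nu}\rangle$. By cyclicity and partial integration, the last term contributes
\[
\tfrac14\theta^{\rho\sigma}\!\int\langle V_\rho(\partial_\sigma+D_\sigma)(F_{\mu\nu}F^{\mu\nu})\rangle=\tfrac14\theta^{\rho\sigma}\!\int\langle F_{\rho\sigma}F_{\mu\nu}F^{\mu\nu}\rangle .
\]
Therefore
\begin{equation}\label{Sg}
\dot S_g=\tfrac13\int d^4x\,\langle C(F,F,F)\rangle,\qquad
C(a,b,c)=\sum_{\rm cyclic}\Big[\tfrac14\tr(\theta a)\tr(bc)-\tr(\theta abc)\Big].
\end{equation}
The form $C$ acts on Lorentz indices only, and the fields are kept in the order of its arguments. It is totally symmetric on antisymmetric tensors, because $\tr(\theta abc)=\tr(\theta cba)$.

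The choice of weights enters the cubic and quartic vertices through
\begin{gather*}
\kappa_1=\langle Y^3\rangle,\quad\kappa_2=\langle YT_3^2\rangle,\quad\kappa_3\delta^{ab}=\langle Yt^at^b\rangle,\\
\xi_1=\langle Y^4\rangle,\quad\xi_2=\langle Y^2T_3^2\rangle,\quad\xi_3\delta^{ab}=\langle Y^2t^at^b\rangle,\quad\xi_4\delta^{ab}=\langle T_3^2t^at^b\rangle .
\end{gather*}
The $\kappa_i$ are called $k_i$ in Ref.~\cite{SB}.

\subsubsection{Minimal model}
The trace runs over $Y=\mathrm{diag}(\frac12,-\frac12)$, the SU(2) doublet and the SU(3) triplet, with weights $1/g'^2$, $1/g^2$ and $1/g_s^2$~\cite{Melic1}. Then $\xi_1=1/8g'^2$, and the other six constants vanish.

\subsubsection{Non-minimal model}
The trace runs over the multiplets $e_R,L_L,u_R,d_R,Q_L,\Phi$~\cite{Behr}, which gives
\begin{align*}
\xi_1&=c_e+\tfrac18(c_L+c_\Phi)+\tfrac{16}{27}c_u+\tfrac1{27}c_d+\tfrac1{216}c_Q,&
\xi_2&=\tfrac18(c_L+c_\Phi)+\tfrac1{24}c_Q,\\
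\xi_3&=\tfrac29c_u+\tfrac1{18}c_d+\tfrac1{36}c_Q,&\xi_4&=\tfrac14c_Q .
\end{align*}
These are not new parameters. The only variation of the weights that preserves $g'$, $g$, $g_s$, $\kappa_2$ and $\kappa_3$ is proportional to $(3,-1,-1,-1,1,-2)$, in the order listed, and this vector changes $\kappa_1$ by $-4$. The three gauge couplings and the three $\kappa_i$ thus fix all six weights.

\subsection{Higgs sector}

Up to a constant, the Higgs action is~\cite{Melic1}
\begin{equation}
S_H=\int d^4x\,\big(\Psi_\mu^\dagger\Psi^\mu-\lambda\mathcal N^2\big),\qquad \Psi_\mu=D_\mu\Phi,\quad \mathcal N=\Phi^\dagger\Phi-\tfrac12v^2,
\end{equation}
with $V_\mu$ in the Higgs representation. Differentiating $\Psi_\mu$ gives
\[
\dot\Psi_\mu=D_\mu\mathcal K\Phi-i\dot V_\mu\Phi+\tfrac12\theta^{\rho\sigma}\partial_\rho V_\mu\,\partial_\sigma\Phi .
\]
In $\dot\Psi_\mu-\mathcal K\Psi_\mu$ the coefficient of $\partial_\sigma\Phi$ is $-\frac12\theta^{\rho\sigma}F_{\mu\rho}$, and that of $\Phi$ is $\frac i2\theta^{\rho\sigma}F_{\mu\rho}V_\sigma$. Hence
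\begin{equation}\label{flowPsi}
\dot\Psi_\mu=\mathcal K\Psi_\mu-\tfrac12\theta^{\rho\sigma}F_{\mu\rho}\Psi_\sigma .
\end{equation}
For any two doublets $X$ and $X'$, multiplying out both sides shows that
\begin{equation}\label{bil}
\tfrac i2\theta^{\rho\sigma}\partial_\rho X^\dagger\partial_\sigma X'+(\mathcal KX)^\dagger X'+X^\dagger\mathcal KX'=\tfrac i2\theta^{\rho\sigma}(D_\rho X)^\dagger D_\sigma X' .
\end{equation}
The integral of the right side is $-\frac14\theta^{\rho\sigma}\int X^\dagger F_{\rho\sigma}X'$. Applying Eq.~\eqref{bil} to $\Phi$ and to $\Psi_\mu$ yields
\begin{gather}
\dot{\mathcal N}=\tfrac i2\theta^{\rho\sigma}\Psi_\rho^\dagger\Psi_\sigma,\qquad
\dot S_H=\int d^4x\,\big[\Psi_\mu^\dagger H^{\mu\nu}(F)\Psi_\nu-2\lambda\,\mathcal N\dot{\mathcal N}\big],\label{SH}\\
H^{\mu\nu}(a)=\tfrac14\tr(\theta a)\,g^{\mu\nu}-\tfrac12(a\theta+\theta a)^{\mu\nu}.\nonumber
\end{gather}

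The exact bosonic action is
\begin{equation}\label{exact}
S=S_{\rm SM}+\int_0^1d\tau\,(\dot S_g+\dot S_H).
\end{equation}
Each term of the integrand has three factors that vanish in the vacuum. The propagators are therefore those of the standard model, and a quartic vertex requires $F$, $\Psi$ and $\mathcal N$ only to second order in the fields.

\section{Feynman rules for QGC's}\label{rules}

\subsection{General rule}

We use unitary gauge, with vacuum $\Phi_0=(0,v/\sqrt2)^T$. Leg $i$ is the wave $\ep_iT_ie^{-ip_ix}$, with incoming momentum $p_i$ and arbitrary $\ep_i$. Its generator $T_i$ includes the coupling constant. The Feynman rule is $i\Gamma$, where $\Gamma$ is the part of the Lagrangian linear in each wave. Define
\begin{equation}
\vp_i=p_i\wedge\ep_i,\qquad x_{ij}=\tfrac12p_i\theta p_j,\qquad
d_{1\dots n}=\langle T_1\cdots T_n\rangle,\qquad m_{1\dots n}=\Phi_0^\dagger T_1\cdots T_n\Phi_0 .
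\end{equation}

The Moyal product of waves $i$ and $j$ carries the phase $e^{-i\tau x_{ij}}$. Put $E_\tau(x)=\int_0^\tau d\tau' e^{-i\tau'x}$. To second order in the fields, the right sides of Eqs.~\eqref{flowF} and \eqref{flowPsi} and of the first Eq.~\eqref{SH} contain only the $\tau$-independent linear waves. They integrate at once to
\begin{equation}\label{second}
\begin{aligned}
F&=-i\sum_i\vp_iT_i+\sum_{i\ne j}\big[-i\,\ep_i\wedge\ep_j+E_\tau(x_{ij})G_{ij}\big]T_iT_j,\\
\Psi&=\Big[-i\sum_i\ep_iT_i+\sum_{i\ne j}E_\tau(x_{ij})P_{ij}T_iT_j\Big]\Phi_0,\\
\Psi^\dagger&=\Phi_0^\dagger\Big[i\sum_i\ep_iT_i-\sum_{i\ne j}E_\tau(x_{ij})P_{ji}T_iT_j\Big],\\
\mathcal N&=\tfrac i2\sum_{i\ne j}E_\tau(x_{ij})\,m_{ij}\,\ep_i\theta\ep_j .
\end{aligned}
\end{equation}
Here the plane waves are implied, and
\begin{align}
G_{ij}&=\tfrac12\big[\vp_i\theta\vp_j+\vp_j\theta\vp_i+(\ep_i\theta p_j)\vp_j+(\ep_j\theta p_i)\vp_i\big],\\
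P_{ij}&=\tfrac12\big[(\ep_i\theta p_j)\ep_j+\vp_i\theta\ep_j\big].
\end{align}

Now insert Eq.~\eqref{second} in Eq.~\eqref{exact}. In a quartic term, one of the three factors is of second order. By momentum conservation, the remaining Moyal phase is that of the other two legs, taken in cyclic order. Only two integrals occur:
\begin{equation}
E(x)=E_1(x)=\frac{1-e^{-ix}}{ix},\qquad
E(x,y)=\int_0^1d\tau\,e^{-i\tau y}E_\tau(x)=\frac{E(y)-E(x+y)}{ix}.
\end{equation}
Both are entire functions, with $E(0)=1$ and $E(0,0)=\frac12$. The complete vertex of any four gauge bosons is
\begin{equation}\label{main}
\boxed{\;\Gamma_4=\sum_{S_4}\Big[d_{1234}A_{1234}+m_{1234}B_{1234}+\frac\lambda4m_{12}m_{34}E(x_{12})E(x_{34})(\ep_1\theta\ep_2)(\ep_3\theta\ep_4)\Big]\;}
\end{equation}
where the sum runs over the 24 orderings of the legs and
\begin{align}
A_{1234}={}&(\ep_1\!\cdot\!\ep_3)(\ep_2\!\cdot\!\ep_4)-(\ep_1\!\cdot\!\ep_4)(\ep_2\!\cdot\!\ep_3)\nonumber\\
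&+iE(x_{34})\,C(\ep_1\wedge\ep_2,\vp_3,\vp_4)-E(x_{12},x_{34})\,C(G_{12},\vp_3,\vp_4),\label{A}\\
B_{1234}={}&-iE(x_{41})\,\ep_1H(\ep_2\wedge\ep_3)\ep_4+E(x_{23},x_{41})\,\ep_1H(G_{23})\ep_4\nonumber\\
&+E(x_{34},x_{12})\,\ep_1H(\vp_2)P_{34}+E(x_{12},x_{34})\,P_{21}H(\vp_3)\ep_4 .\label{B}
\end{align}
The first line of $A$ is the standard model vertex. Its second line comes from Eq.~\eqref{Sg}, where the three positions of the second-order factor cancel the $\frac13$. The first line of $B$ has the second-order factor in $F$, and its last two terms have it in $\Psi$ and in $\Psi^\dagger$. The last term of Eq.~\eqref{main} is $-\lambda\mathcal N^2$.

The same substitution gives the corrections to the cubic vertices. A Higgs leg adds $-ip_h\Phi_0/v$ to $\Psi$, $-ip_h\Phi_0^\dagger/v$ to $\Psi^\dagger$, and $v$ to $\mathcal N$. One finds
\begin{align}
\Gamma_3-\Gamma_3^{\rm SM}&=i\sum_{S_3}E(x_{12})\big[\tfrac13d_{123}C(\vp_1,\vp_2,\vp_3)-m_{123}\,\ep_1H(\vp_2)\ep_3\big],\label{cubic}\\
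\Gamma_{h12}-\Gamma_{h12}^{\rm SM}&=\frac iv\sum_{S_2}m_{12}E(x_{12})\big[p_hH(\vp_1)\ep_2-\ep_1H(\vp_2)p_h-\tfrac12M_H^2\,\ep_1\theta\ep_2\big].\label{hVV}
\end{align}
Equations~\eqref{main}--\eqref{hVV} determine every tree amplitude of four gauge bosons.

\subsection{Ward identities}

Bose symmetry is manifest in Eq.~\eqref{main}, and gauge invariance can be checked directly. Under $\ep_i\to p_i$ one has $\vp_i\to0$, $G_{ij}\to x_{ij}\vp_j$ and $P_{ij}\to x_{ij}\ep_j$. Use also $xE(x,y)=-i[E(y)-E(x+y)]$ and $x_{12}+x_{34}=x_{41}+x_{23}$. For $\ep_1\to p_1$, the $\theta$-dependent part of $A$, summed over cyclic orderings, becomes
\[
iE(x_{34})C\big((p_1+p_2)\wedge\ep_2,\vp_3,\vp_4\big)-iE(x_{23})C\big(\vp_2,\vp_3,(p_1+p_4)\wedge\ep_4\big).
\]
A photon annihilates $\Phi_0$, so it occurs only at an inner position of $B$. For $\ep_2\to p_2$,
\[
B_{1234}\to-iE(x_{41})\,\ep_1H\big((p_2+p_3)\wedge\ep_3\big)\ep_4+iE(x_{34})\,\ep_1H(\vp_3)\ep_4 .
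\]
Each result is the difference of the two ordered cubic vertices~\eqref{cubic} in which the gauge momentum is absorbed by a neighbouring leg. These are the required Ward identities, and they hold to all orders in $\theta$.

\subsection{Individual couplings}

It remains to list the weights $d$ and $m$. Legs are named after the fields, with $T_{W^\pm}=g(T^1\pm iT^2)/\sqrt2$. A neutral boson $N$ has $T_N=y_NY+b_NT_3$, which is $\mathrm{diag}(\alpha_N,\beta_N)$ in the Higgs representation. With $s_w=\sin\theta_w$ and $c_w=\cos\theta_w$,
\[
(y,b,\alpha,\beta)_\gamma=(e,e,e,0),\qquad
(y,b,\alpha,\beta)_Z=\Big(-g's_w,\ gc_w,\ \frac{g\cos2\theta_w}{2c_w},\ -\frac g{2c_w}\Big).
\]
The nonzero $m_{12}$ are $m_{W^-W^+}=M_W^2$ and $m_{ZZ}=M_Z^2/2$.

We also give the first-order part $\Gamma^{(1)}$ of each rule. Write $(ij)=\ep_i\cdot\ep_j$ and $[ij]=\ep_i\theta\ep_j$. Equation~\eqref{main} gives
\begin{gather}
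i\Gamma^{(1)}=-\sum_{S_4}\big[d_{1234}\,C(\ep_1\wedge\ep_2,\vp_3,\vp_4)+\tfrac12m_{1234}Q_{1234}\big],\label{first}\\
Q_{1234}=(14)[23]+(12)[34]-(13)[24]+[12](34)-[13](24).\nonumber
\end{gather}
The sums are expressed through
\begin{gather*}
R_{123,4}=C(\ep_1\wedge\ep_2,\vp_3,\vp_4)+C(\ep_2\wedge\ep_3,\vp_1,\vp_4)+C(\ep_3\wedge\ep_1,\vp_2,\vp_4),\\
U_0=[12](34),\qquad U_3=[13](24)-[23](14),\qquad U_4=[14](23)-[24](13).
\end{gather*}

\begin{enumerate}
\item \emph{$W^+W^-W^+W^-$ coupling.} For alternating charges $d=g^2/4$, and $m=g^2M_W^2/2$ if the first leg is also a $W^-$. All other weights vanish, so the exact rule is the same in both models. With legs 1 and 3 the $W^+$,
\begin{equation}
i\Gamma^{(1)}=\tfrac14g^2M_W^2\big\{[12](34)+[14](23)+[32](14)+[34](12)\big\}.
\end{equation}
The coefficient $\frac14$ agrees with Ref.~\cite{CH}. Reference~\cite{SB} has $\frac34$.

\item \emph{$W^+W^-NN'$ couplings.} Put $\sigma_N=1$ if $N$ comes after the $W^-$ and before the $W^+$ in cyclic order, and $\sigma_N=-1$ otherwise. Then
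\begin{equation}
d=g^2\xi_2\,yy'+\tfrac12g^2\kappa_2(\sigma'yb'+\sigma by')+\tfrac18\sigma\sigma'bb' .
\end{equation}
The weight $m$ vanishes unless $W^-$ stands to the left of $W^+$. In that case it is $M_W^2$ times a factor $\alpha_N$ for each neutral leg between them and $\beta_N$ for each other neutral leg. With legs $1,2,3,4=W^+,W^-,N,N'$, Eq.~\eqref{first} becomes
\begin{align}
i\Gamma^{(1)}={}&\tfrac12M_W^2\big[\alpha_3\beta_4(2U_3-U_4-2U_0)+\alpha_4\beta_3(2U_4-U_3-2U_0)\nonumber\\
&+3\beta_3\beta_4(2U_0-U_3-U_4)\big]-2g^2\kappa_2\big[b_3y_4R_{123,4}+b_4y_3R_{124,3}\big].
\end{align}
The three cases are
\begin{align}
\gamma\gamma:\quad&-2e^2g^2\kappa_2(R_{123,4}+R_{124,3}),\\
ZZ:\quad&\tfrac14g^2M_Z^2\big[(1+4c_w^2)U_0-(1+c_w^2)(U_3+U_4)\big]+2g^4s_w^2\kappa_2(R_{123,4}+R_{124,3}),\\
\gamma Z:\quad&-\frac{egM_W^2}{4c_w}(2U_3-U_4-2U_0)+2eg^2\kappa_2(g's_wR_{123,4}-gc_wR_{124,3}).
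\end{align}
They differ from the rules of Ref.~\cite{SB}. The simplest discrepancy is the constant $W^+W^-\gamma\gamma$ term given there for the minimal model. The $\mathcal O(\theta)$ $W^+W^-\gamma$ interaction of that model is $eM_W^2W^-_\mu H^{\mu\nu}(\partial\wedge A)W^+_\nu$, with $A$ the photon field. It is gauge invariant by itself, so an additional constant two-photon term would violate the electromagnetic Ward identity.

\item \emph{Four neutral bosons.} For every ordering,
\begin{equation}
d=\xi_1y_1y_2y_3y_4+\xi_2(y_1y_2b_3b_4+5\text{ similar terms})+\frac{b_1b_2b_3b_4}{8g^2},\qquad m=\tfrac12v^2\beta_1\beta_2\beta_3\beta_4 .
\end{equation}
The couplings $\gamma\gamma\gamma\gamma$, $\gamma\gamma\gamma Z$, $\gamma\gamma ZZ$, $\gamma ZZZ$ and $ZZZZ$ start at $\mathcal O(\theta^2)$. The four-photon weight is $e^4\langle(Y+T_3)^4\rangle$. It is positive for all non-negative $c_R$, and equals $e^2/8$ in the minimal model.

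\item \emph{Two electroweak bosons and two gluons.} Here $m=0$, and for every ordering
\begin{equation}
d_{NN'gg}=g_s^2(\xi_3yy'+\xi_4bb')\delta^{ab},\qquad d_{W^+W^-gg}=g^2g_s^2\xi_4\delta^{ab}.
\end{equation}
These couplings also start at $\mathcal O(\theta^2)$, and are absent in the minimal model.

\item \emph{$\gamma ggg$ and $Zggg$ couplings.} Here $m=0$ and $d=2g_s^3\kappa_3y_N\Tr(t^{a_1}t^{a_2}t^{a_3})$, with the triplet matrices in the order of the gluons. With leg 4 the neutral boson,
\begin{equation}
i\Gamma^{(1)}=-2ig_s^3\kappa_3\,y_Nf^{a_1a_2a_3}R_{123,4}.
\end{equation}
The factor $\kappa_3$ is missing in Ref.~\cite{SB}.

\item \emph{Four gluons.} In both models $m=0$ and $d=g_s^2\Tr(t^{a_1}t^{a_2}t^{a_3}t^{a_4})$.
\end{enumerate}
All other quadrilinear weights vanish by charge or colour conservation.

\section{Phenomenological consequences}\label{pheno}

We consider tree amplitudes $\mathcal M$ with vanishing widths. Equations~\eqref{flowV} and \eqref{flowPhi} and the action are invariant under charge conjugation, $V\to-V^T$ and $\Phi\to\Phi^*$, combined with $\theta\to-\theta$ (compare Ref.~\cite{AJSW}). They are also covariant under all of O(1,3) when $\theta$ is transformed.

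Take four electroweak bosons with real polarization vectors. Since the action is real, complex conjugation reverses all momenta and interchanges $W^+$ and $W^-$. The inversion $x\to-x$, which leaves $\theta$ fixed, restores the momenta. Charge conjugation then restores the charges. Hence
\begin{equation}
\mathcal M(\theta)^*=\mathcal M(-\theta).
\end{equation}
Unpolarized and longitudinal cross sections are thus even in $\theta$. The absence of a linear term was noticed in Ref.~\cite{CH}. The leading effect therefore includes the interference of the standard amplitude with the $\mathcal O(\theta^2)$ vertices, and squaring a first-order amplitude misses this part.

Now let legs $1,2,3,4$ be longitudinal $W^+,W^-,Z,Z$. Put $s=(p_1+p_2)^2$, $t=(p_1+p_3)^2$, $u=(p_1+p_4)^2$ and $z=\cos\vartheta$, with $\vartheta\neq0,\pi$ the scattering angle. We expand in $v$ at fixed couplings, $s$, $\vartheta$ and $\theta$. For arbitrary $\theta$, Appendix~\ref{amp} gives
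\begin{align}
\mathcal M={}&e^{ix_{12}}\Big[\frac{g^2}4\Big(e^{ix_{34}}\frac{t-s}u+e^{-ix_{34}}\frac{u-s}t\Big)-2\lambda\cos x_{34}\Big]\nonumber\\
&+i\,\frac{g^2-g'^2}4\,\frac{t-u}s\,e^{-ix_{12}}\sin x_{34}+\mathcal O(v^2).\label{lead}
\end{align}
This leading term is independent of the $\kappa_i$ and bounded in $s\theta$.

\subsection{$B$-type noncommutativity}

As in Ref.~\cite{SB}, let $\theta^{0i}=0$ and $\theta^{ij}=\epsilon^{ijk}\theta_k$ in the centre of mass frame. Space inversion leaves this $\theta$ fixed, and it exchanges the two $W$ momenta and the two $Z$ momenta. Combined with charge conjugation, it gives $\mathcal M(-\theta)=\mathcal M(\theta)$. The amplitude itself therefore has no $\mathcal O(\theta)$ term, at any energy.

Moreover $x_{12}=x_{34}=0$, so Eq.~\eqref{lead} reduces to the standard model value
\[
\mathcal M_0=\frac{g^2}2\,\frac{3+z^2}{1-z^2}-2\lambda .
\]
The first deviation appears at order $v^2$. To all orders in $\theta$, Appendix~\ref{amp} finds
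\begin{equation}\label{dM}
\boxed{\;\mathcal M-\mathcal M_{\rm SM}=\frac{8g^2M_Z^2}{s}\,\frac{\sin^2w}{\sin^2\vartheta}\Big[\cos2\theta_w+s_w^2(1-4g^2\kappa_2)\cos^2\vartheta\Big]+\mathcal O(v^4)\;}
\end{equation}
Here $w=x_{13}$, so $|w|=\frac12|\vec\theta\cdot(\vec p_1\times\vec p_3)|$.

\subsection{Size of the azimuthal modulation}

Take the beam along the third axis and $\vec\theta=(1,1,1)/(\sqrt3\Lambda_{\rm NC}^2)$, the direction chosen in Ref.~\cite{SB}. At high energy,
\[
|w|=\sqrt{\frac23}\,\frac s{8\Lambda_{\rm NC}^2}\,\sin\vartheta\,\Big|\sin\Big(\phi-\frac\pi4\Big)\Big| .
\]
For small $w$ the crests lie at $\phi=3\pi/4$ and $7\pi/4$, as reported there. Their height, however, is bounded.

At $\sqrt s=1.5$~TeV one has $8g^2M_Z^2/s\simeq0.0126$. For $0\le\kappa_2\le0.4$, the ratio of Eq.~\eqref{dM} to $\mathcal M_0$ is at most its value at $\vartheta=\pi/2$ and $\sin^2w=1$. There $\mathcal M_0\simeq0.38$ and $\cos2\theta_w\simeq0.55$, so the ratio is about $0.018$. To this order, the differential cross section changes by less than $4\%$. We find no support for the enhancement factors of up to $2\times10^6$ tabulated in Ref.~\cite{SB} at this energy.

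\subsection{Light-by-light scattering}

The minimal model has no $\gamma\gamma\gamma$, $\gamma\gamma Z$ or $\gamma\gamma h$ vertex. Its tree amplitude for $\gamma\gamma\to\gamma\gamma$ is therefore Eq.~\eqref{main} with $d=e^2/8$ and $m=0$. Only the last term of $A$ survives the sum over orderings.

Take four equal incoming helicities, so that all $\vp_i$ are self-dual. A superscript $-$ denotes the anti-self-dual part of a tensor. Tensors of opposite duality commute, and those of equal duality obey $\{a,b\}=\frac12\tr(ab)$. It follows that
\[
C(a,\vp_3,\vp_4)=-\tfrac12\tr(\theta a^-)\tr(\vp_3\vp_4),\qquad G_{12}^-=\tfrac14\tr(\vp_1\vp_2)\,\theta^- .
\]
The eight orderings belonging to the pairing $12|34$ have form factors that add up to $4j(x_{12})j(x_{34})$, where $j(x)=\sin x/x$. Thus
\begin{equation}
\mathcal M=\frac{e^2}{16}\tr(\theta^-\theta^-)\sum_{3\text{ pairings}}j(x_{12})\,j(x_{34})\tr(\vp_1\vp_2)\tr(\vp_3\vp_4).
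\end{equation}
The three products of traces equal $s^2$, $t^2$ and $u^2$ times a common phase. For $B$-type noncommutativity,
\[
|\mathcal M|=\frac{e^2}{16}\,|\vec\theta|^2\big[s^2+(t^2+u^2)j(w)^2\big].
\]
The new neutral coupling therefore survives on shell, even in the minimal model.

\section{Summary and conclusion}\label{concl}

We integrated the Seiberg-Witten flow of the bosonic NCSM action and obtained all of its QGC's in the single formula~\eqref{main}. The formula is valid off shell, to all orders in $\theta$, and for any choice of traces in the gauge action. It contains the four-neutral-boson and two-gluon electroweak couplings, which first-order rules do not have. It also replaces the electroweak and $\gamma ggg$, $Zggg$ rules of Ref.~\cite{SB} by short expressions that obey the Ward identities.

For $B$-type noncommutativity, the longitudinal $W^+W^-\to ZZ$ amplitude is unchanged at first order in $\theta$. At leading power in the energy it is unchanged to all orders in $\theta$. Its first deviation is the bounded modulation~\eqref{dM}. Beyond first order, these results are predictions of the standard Seiberg-Witten map, and other maps need not share them.

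\appendix

\section{The amplitude $W_L^+W_L^-\to Z_LZ_L$}\label{amp}

\emph{Variables.} In the Higgs representation, the noncommutative potential $\hat V$ is a hermitian $2\times2$ matrix. It has as many components as the electroweak potential $V$. Hence $(V,\Phi)\to(\hat V,\hat\Phi)$ is a change of variables that equals the identity at linear order, and it leaves tree amplitudes unchanged. A similar step is used in Ref.~\cite{MTY}.

In the new variables the action is that of the Moyal U(2) Higgs model with coupling $g$, plus a pure gauge term $\Delta S$. This term is $S_g$ minus the gauge action with the single weight $c_\Phi=1/g^2$. Its quadratic part is
\begin{equation}\label{dS}
-\tfrac14\delta\int a_{\mu\nu}a^{\mu\nu},\qquad a=\Tr_\Phi V,\qquad \delta=\frac1{g'^2}-\frac1{g^2},
\end{equation}
with $a_{\mu\nu}=(\partial\wedge a)_{\mu\nu}$. A Moyal tree diagram with cyclic order $(ijkl)$ carries the phase $e^{-i(x_{ij}+x_{kl})}$~\cite{Filk}. We write
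\[
\hat V=\begin{pmatrix}\mathcal U&gW^+/\sqrt2\\ gW^-/\sqrt2&\mathcal L\end{pmatrix},\qquad
\hat\Phi=\begin{pmatrix}\chi^+\\ v/\sqrt2+\chi^0\end{pmatrix}.
\]

We work in Feynman gauge and remove $p_i/M_i$ from each longitudinal polarization vector by a linearized gauge transformation. This is the exact form of the equivalence theorem~\cite{GKN,Wulzer}. It applies because the action is gauge invariant and has the standard quadratic part. Leg $i$ then has a gauge component $r_iT_i$ and scalar components $\delta\Phi=T_i\Phi_0/M_i$ and $\delta\Phi^\dagger=-\Phi_0^\dagger T_i/M_i$. Explicitly, $\chi^+=1$ on leg 1, $\chi^-=-1$ on leg 2, and $\chi^0=-\chi^{0*}=-1/\sqrt2$ on legs 3 and 4. To leading order in $v$,
\begin{equation}\label{r}
r_1=-\frac{2M_W}sp_2,\quad r_2=-\frac{2M_W}sp_1,\quad r_3=-\frac{2M_Z}sp_4,\quad r_4=-\frac{2M_Z}sp_3 .
\end{equation}
All vertices are polynomial in $v$. By the symmetry $\Phi\to-\Phi$, the amplitude contains only even powers of $v$.

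\emph{Order $v^0$.} All four legs are scalars, and $\Delta S$ only changes the U(1) coupling from $g$ to $g'$. Let leg 3 be $\chi^0$ and leg 4 be $\chi^{0*}$, and put $\omega=x_{12}+x_{34}$. Neutral exchange, charged exchange and the contact term give
\[
\frac12\Big\{\frac{g'^2-g^2}4\,\frac{t-u}s\,e^{-i\omega}+\Big[\frac{g^2}2\,\frac{t-s}u-2\lambda\Big]e^{i\omega}\Big\}.
\]
Adding the term with $3\leftrightarrow4$ gives Eq.~\eqref{lead}.

\emph{Order $v^2$, Moyal vertices.} From now on $\theta$ is of $B$ type. Then $x_{12}=x_{34}=0$ and $x_{13}=x_{24}=-x_{14}=-x_{23}=w$. A diagram has a nontrivial phase only if the two $Z$ legs lie on opposite sides of the charged line, and that phase is $e^{\pm2iw}$. One $Z$ leg must then enter as $\mathcal U=\alpha_Zr$, since $\mathcal L$ and $\chi^0$ both attach to the other side. Let it be leg 3, and put $q=p_2+p_4$ and $\eta=p_4-p_2$.

The $t$-channel exchange of $W$, the $t$-channel exchange of $\chi$, and the contact terms give respectively
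\[
\frac{g\alpha_Z}{2t}\big(M_W\,r_3\!\cdot\!\eta+\mathcal Y\big),\qquad
\frac{g\alpha_Z}{2t}\big[(2p_1+p_3)\!\cdot\!r_3\big]\big[(2p_4+p_2)\!\cdot\!r_2\big],\qquad
\frac{g\alpha_Z}2(r_1+r_2)\!\cdot\!r_3 .
\]
Here the Yang-Mills vertex is
\[
\mathcal Y=(r_3\!\cdot\!r_1)(p_1-p_3)\!\cdot\!\eta+(r_1\!\cdot\!\eta)(q-p_1)\!\cdot\!r_3+(\eta\!\cdot\!r_3)(p_3-q)\!\cdot\!r_1 .
\]
All other terms, apart from the $u$-channel images of the first two, are $\mathcal O(v^4)$. With Eq.~\eqref{r} and $z=(t-u)/s$, the three terms equal $g\alpha_ZM_WM_Z/2$ times
\[
\frac1s+\frac{2(t-s)}{s^2},\qquad \frac{z^2}t,\qquad-\frac2s .
\]
Adding the $u$-channel images gives $-g\alpha_ZM_WM_Z(3-z^2)/[s(1-z^2)]$. Including $3\leftrightarrow4$ and subtracting the value at $\theta=0$ multiplies this by $2\cos2w-2$. The result is
\begin{equation}\label{M1}
\Delta\mathcal M_1=\frac{gM_WM_Z\sin^2w}{s(1-z^2)}\;4\alpha_Z(3-z^2).
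\end{equation}

\emph{Order $v^2$, vertices of $\Delta S$.} Such a vertex has at least two external gauge legs. At order $v^2$ it must therefore be cubic, and be joined to a pair of scalars. In the $s$ channel these diagrams are exactly linear in $\theta$, because $x_{12}=x_{34}=0$. Since $\mathcal M$ is even in $\theta$, we need only the even parts of the $t$- and $u$-channel diagrams.

Let legs 1 and 3 be the gauge legs. The scalar pair supplies a $W^-$ wave of momentum $q$ and polarization $g\,e^{iw}\eta/2t$. For polarization $\eta$, the vertex is
\begin{equation}\label{vx}
ig^2y_Z\,j(w)\Big[2\Big(\kappa_2-\frac1{4g^2}\Big)C(\vp_1,\vp_3,q\wedge\eta)+\delta\,M_Z\,p_3\!\cdot\!\zeta\Big],
\end{equation}
where $\zeta=\frac14[2(r_1\theta q)\eta+2(\eta\theta p_1)r_1+(r_1\theta\eta)(p_1-q)]$.

The first term of Eq.~\eqref{vx} follows from Eq.~\eqref{cubic}, with $d_{123}=g^2\kappa_2y_Z+\sigma b_Z/4$. The subtracted U(2) action has $\kappa_2=1/4g^2$. The second term comes from rewriting Eq.~\eqref{dS} in terms of $\hat a=\Tr_\Phi\hat V$. For the $W$ pair, Eq.~\eqref{flowV} gives $\hat a-a=ig^2j(w)\zeta$. This produces the interaction $-\delta\,(\partial^\mu\hat a_{\mu\nu})(\hat a-a)^\nu$, and on leg 3 one has $\partial^\mu\hat a_{\mu\nu}=-y_ZM_Zp_{3\nu}+\mathcal O(v^3)$.

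All vectors lie in one three-dimensional subspace. There $\tr(\theta abc)=\frac14[\tr(\theta a)\tr(bc)+\tr(\theta c)\tr(ab)]$, so $C=-\frac14\sum_{\rm cyclic}\tr(\theta a)\tr(bc)$. We have
\begin{gather*}
\tr(\theta\vp_1)=\tr(\theta\vp_3)=0,\quad\tr(\theta\,q\wedge\eta)=-8w,\quad\tr(\vp_1\vp_3)=2M_WM_Zz,\\
r_1\theta q=r_1\theta\eta=-4M_Ww/s,\qquad \eta\theta p_1=2w .
\end{gather*}
These give $C=4M_WM_Zwz$ and $p_3\cdot\zeta=M_Wwu/s$. The even part of the diagram is thus
\[
-\frac{g^3y_ZM_WM_Z}{2t}\,\sin^2w\,\Big[8\Big(\kappa_2-\frac1{4g^2}\Big)z+\delta\,\frac us\Big].
\]
The charge conjugate diagram, with gauge legs 2 and 4, doubles it. Adding $t\leftrightarrow u$, $z\to-z$ and using $g^2\delta\,y_Z=-2\alpha_Z$, we obtain
\begin{equation}\label{M2}
\Delta\mathcal M_2=\frac{gM_WM_Z\sin^2w}{s(1-z^2)}\Big[4\alpha_Z(1+z^2)+8y_Z(4g^2\kappa_2-1)z^2\Big].
\end{equation}
The sum of Eqs.~\eqref{M1} and \eqref{M2} is Eq.~\eqref{dM}.

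\section{A check in unitary gauge}

Appendix~\ref{amp} does not use the quartic vertex~\eqref{main}, so the two results can be tested against each other. Take $\vartheta=\pi/2$ and $\vec\theta$ normal to the scattering plane, and extract the order $|\vec\theta|^2$. The $s$-channel diagrams and the $C$ term of Eq.~\eqref{cubic} drop out. The $A$ term of Eq.~\eqref{main} does not grow with $s$.

Let $p$ and $k$ be the magnitudes of the $W$ and $Z$ three-momenta. In units of $s|\vec\theta|^2/4$, Eq.~\eqref{B} gives
\begin{align*}
B_{W^-ZZW^+}&=-\frac{M_Z^2}{4M_W^2},&B_{W^-ZW^+Z}&=-\frac{3p^2k^2}{8M_W^2M_Z^2}-\frac14,\\
B_{ZW^-W^+Z}&=-\frac{M_W^2}{4M_Z^2},&B_{W^-W^+ZZ}&=\frac{3p^2k^2}{8M_W^2M_Z^2}-\frac{p^2}{8M_Z^2}-\frac{k^2}{8M_W^2}.
\end{align*}
Counting equivalent orderings, the weights are $2M_W^2$ times $\alpha_Z^2$ and $2\alpha_Z\beta_Z$ in the first line, and $\beta_Z^2$ and $2\beta_Z^2$ in the second. Put $X=s/4M_Z^2$. In units of $g^2M_Z^4|\vec\theta|^2/8$, the contact term and the $W$ exchanges built from Eq.~\eqref{cubic} are
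\begin{align*}
\text{contact}&=6X^3-(6c_w^2+7+c_w^{-2})X^2+(6c_w^2+2)X+\mathcal O(1),\\
\text{exchange}&=-6X^3+(6c_w^2+7+c_w^{-2})X^2+(2c_w^2-6)X+\mathcal O(1).
\end{align*}
The two highest powers cancel. The remaining term is $g^2M_Z^2\,s\,|\vec\theta|^2\cos2\theta_w/8$, which is Eq.~\eqref{dM} for small $|w|=s|\vec\theta|/8$.

\end{document}
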